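\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\m}{\mathcal{M}}

\begin{document}

\title{Sampling Elements with Fixed Rank by Counting Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One can sample an element of a prescribed rank in a graded poset by drawing
from a Boltzmann distribution until that rank appears. The \emph{balanced bias}
theorem of Bhakta, Cousins, Fahrbach, and Randall bounds the acceptance
probability of this procedure in terms of the mixing time of a Markov chain on
the Hasse diagram. We give a short proof that uses only the definition of
mixing time and a union bound, with no appeal to conductance. The idea is to
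estimate, from above and from below, the probability that a stationary
trajectory begins and ends on opposite sides of the target rank. The proof
covers every balanced bias and slightly improves the original bound. It also
shows that when the target rank is a median, the growth rate of the poset drops
out of the bound.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many combinatorial families are the levels of a graded poset. The partitions
of an integer $k$ are the Young diagrams of rank $k$ under inclusion, and the
permutations with $k$ inversions are the elements of rank $k$ in the weak
order. A single level may have no convenient local moves, whereas the whole
poset always carries a walk on its Hasse diagram. This suggests weighting each
element $\sigma$ by $\lambda^{r(\sigma)}$, where $r$ is the rank, sampling from
the whole poset, and discarding the samples of the wrong rank. What remains is
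uniform for any \emph{bias} $\lambda$. The difficulty is to show that, for a
suitable $\lambda$, not too much is discarded.

\subsection{Bounding the Acceptance Probability}
Most guarantees of this kind come from information about the distribution of
the rank. Jerrum and Sinclair~\cite{JS89} used the log-concavity of the
matching numbers to sample matchings of a given size. Duchon et
al.~\cite{DFLS} analyzed Boltzmann samplers through generating functions. For
independent sets, Davies and Perkins~\cite{DP} combined a central limit theorem
with rapid mixing, and Jain et al.~\cite{JPSS} obtained faster algorithms from
a local central limit theorem.

Bhakta, Cousins, Fahrbach, and Randall~\cite{BCFR} discovered that rapid mixing
can take the place of such information. Suppose that the poset has between $1$
and $c^i$ elements of each rank $i$, where $c \ge 2$. They look for a bias that
puts mass at least $1/(c+1)$ on both sides of the cut between ranks $k$ and
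$k+1$. Their main theorem \cite[Theorem~2.2]{BCFR} says that rank $k$ then has
probability at least
\begin{equation}\label{eq:original}
  \frac{1}{2(c+1)(\tau+1)},
\end{equation}
where $\tau$ is the mixing time at this bias. Consequently, an exact sampler
for the whole poset with expected cost $O(\tau)$ yields a uniform sampler for
rank $k$ with expected cost $O(c\tau^2)$. Their proof, the only one we know of,
locates the bias in a geometric sequence using two lemmas, bounds the
conductance of the cut, and invokes an inequality between conductance and
mixing time. The top rank is treated separately.

\subsection{Results}
We prove this theorem with the slightly larger bound $1/((c+1)(2\tau+1))$, for
every balanced bias and for all ranks at once. The complete proof is in
Section~\ref{sec:main} and rests on one lemma. The same lemma gives acceptance
probability at least $1/(4\tau+2)$, with no dependence on $c$, when $k$ is a
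median of the rank.

The remaining sections are supplements. Section~\ref{sec:grid} shows that the
bias can be taken from the geometric sequence of~\cite{BCFR}, provided the
sequence is started earlier. (An example shows that this correction is
needed.) Section~\ref{sec:other} considers chains that, unlike the chain
of~\cite{BCFR}, are not lazy.

\subsection{Techniques}
We run the chain for $\tau$ steps from stationarity and ask whether it ends on
the opposite side of rank $k$ from where it began. This happens fairly often,
because the chain has largely forgotten its starting point. It can only happen
if some step enters rank $k$, and a union bound over the steps finishes the
proof.

The principle that a fast chain cannot have a light separating level is due, in
this setting, to~\cite{BCFR}. A union bound along a stationary trajectory is
also the standard way to prove the bottleneck bound on mixing
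times~\cite[Section~7.2]{LPW}. Our contribution is to apply it to the level
itself instead of an edge cut, charging upward and downward crossings to the
same entrances. This makes conductance, detailed balance, and the special case
of the top rank unnecessary. It also yields the constant
in~\eqref{eq:original} directly.\footnote{That constant does need an argument.
The arXiv version of~\cite{BCFR} derives it from the inequality
$\tau(\varepsilon) \ge \frac{1-2\Phi}{2\Phi}\ln(1/\varepsilon)$, where $\Phi$
is the conductance, and this does not hold with $\ln(1/\varepsilon)$ in place
of the usual $\ln(1/(2\varepsilon))$. The two-state chain that switches with
probability $q$ has $\Phi = q$ and $\tau(e^{-1}) \sim \ln(e/2)/(2q)$ as
$q \to 0$.}

\section{Bounding Rejection by Counting Crossings}\label{sec:main}
Let $\Omega$ be a finite graded poset with rank function
$r : \Omega \to \{0,1,\dots,R\}$, where $R \ge 1$ and every rank occurs. Write
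$\Omega_k$ for the set of elements of rank $k$, and define $\Omega_{<k}$,
$\Omega_{\le k}$, $\Omega_{>k}$, and $\Omega_{\ge k}$ in the same way. Let
$a_i = |\Omega_i|$ and $[R] = \{1,\dots,R\}$. The Boltzmann distribution with
bias $\lambda > 0$ is
\[
  \pi(\sigma) = \frac{\lambda^{r(\sigma)}}{\sum_{i=0}^R a_i \lambda^i}.
\]

Let $\m$ be an ergodic Markov chain on $\Omega$ with transition matrix $P$ and
stationary distribution $\pi$, each of whose steps changes the rank by at most
one. In this section $\m$ is \emph{lazy}, meaning that
$P(\sigma,\sigma) \ge 1/2$ for all $\sigma$. The lazy Metropolis chain
of~\cite{BCFR} has these properties. Let $\tau = \tau(e^{-1})$ be the total
variation mixing time of $\m$. Then $\tau \ge 1$ because $|\Omega| \ge 2$, and
by definition
\begin{equation}\label{eq:mix}
  P^\tau(\sigma, S) ~\ge~ \pi(S) - \frac{1}{e}
  \qquad \text{for all $\sigma \in \Omega$ and $S \subseteq \Omega$.}
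\end{equation}

Given $c \ge 2$ and $k \in [R]$, call $\lambda$ a \emph{balanced bias} for $k$
if
\[
  \pi(\Omega_{\le k}) \ge \frac{1}{c+1}
  \qquad\text{and}\qquad
  \pi(\Omega_{\ge k}) \ge \frac{1}{c+1}.
\]
The definition in~\cite{BCFR} has $\Omega_{>k}$ in the second condition, and
for $k=R$ it reuses the bias for $R-1$. Every bias that is balanced in that
sense is therefore balanced in ours.

The following lemma holds at every bias. It says that rank $k$ cannot be much
lighter than both of the sets it separates.

\begin{lemma}\label{lem:crossing}
For every $k \in [R]$,
\[
  \min\bigl(\pi(\Omega_{<k}),\, \pi(\Omega_{>k})\bigr)
  ~\le~ 2\tau\,\pi(\Omega_k).
\]
\end{lemma}

\begin{proof}
Let $A = \Omega_{<k}$, $B = \Omega_{>k}$, $p = \min(\pi(A),\pi(B))$, and
$m = \pi(\Omega_k)$. Let $\sigma_0,\dots,\sigma_\tau$ be a trajectory of $\m$
with $\sigma_0$ drawn from $\pi$. Let $E$ be the event that one of
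$\sigma_0,\sigma_\tau$ is in $A$ and the other is in $B$.

Starting in $A$ and starting in $B$ each have probability at least $p$. Hence
by~\eqref{eq:mix},
\begin{equation}\label{eq:lower}
  \Pr[E]
  ~\ge~ p\Bigl(\pi(B) - \frac1e\Bigr) + p\Bigl(\pi(A) - \frac1e\Bigr)
  ~=~ p\Bigl(1 - \frac2e - m\Bigr)
  ~\ge~ \frac{p}{4} - \frac{m}{2},
\end{equation}
where the last step uses $2/e < 3/4$ and $p \le 1/2$.

The chain cannot skip rank $k$, so on $E$ there is a time $0 < s < \tau$ with
$\sigma_{s-1} \notin \Omega_k$ and $\sigma_s \in \Omega_k$. For each $s$,
stationarity and laziness show that this has probability
\[
  m - \Pr[\sigma_{s-1} \in \Omega_k \text{ and } \sigma_s \in \Omega_k]
  ~\le~ m - \frac{m}{2}.
\]
A union bound gives
\begin{equation}\label{eq:upper}
  \Pr[E] ~\le~ (\tau-1)\,\frac{m}{2}.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} yields $p \le 2\tau m$.
\end{proof}

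The main theorem follows at once.

\begin{theorem}[Balanced Bias]\label{thm:main}
Let $c \ge 2$ and $k \in [R]$. A balanced bias for $k$ exists, and at every
such bias
\[
  \pi(\Omega_k) ~\ge~ \frac{1}{(c+1)(2\tau+1)} ~>~ \frac{1}{2(c+1)(\tau+1)}.
\]
If an exact sample from $\pi$ can be drawn in expected $O(\tau)$ time, then a
uniform element of $\Omega_k$ can be drawn in expected $O(c\tau^2)$ time.
\end{theorem}

\begin{proof}
The mass $\pi(\Omega_{<k})$ is continuous in $\lambda$, and it tends to $1$ as
$\lambda \to 0$ and to $0$ as $\lambda \to \infty$. So it equals $1/2$ for some
$\lambda$, and this bias is balanced. At any balanced bias, adding
$\pi(\Omega_k)$ to both sides of Lemma~\ref{lem:crossing} gives
\begin{equation}\label{eq:main}
  \frac{1}{c+1}
  ~\le~ \min\bigl(\pi(\Omega_{\le k}),\, \pi(\Omega_{\ge k})\bigr)
  ~\le~ (2\tau+1)\,\pi(\Omega_k).
\end{equation}
Now draw independent samples from $\pi$ and return the first one of rank $k$.
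The output is uniform because $\pi$ is constant on $\Omega_k$. The expected
number of draws is $1/\pi(\Omega_k) = O(c\tau)$. Whether a draw is made depends
only on the earlier draws, so the expected total time is
$O(c\tau) \cdot O(\tau)$.
\end{proof}

At the bias constructed in this proof, the minimum in~\eqref{eq:main} is at
least $1/2$, so $c$ disappears.

\begin{corollary}\label{cor:median}
For every $k \in [R]$ there is a bias at which
$\pi(\Omega_k) \ge 1/(4\tau+2)$, where $\tau$ is the mixing time at that bias.
With an exact sampler as in Theorem~\ref{thm:main}, a uniform element of
$\Omega_k$ can be drawn in expected $O(\tau^2)$ time.
\end{corollary}

\section{Choosing the Bias from a Finite Set}\label{sec:grid}
We have not yet used the growth hypothesis $a_i \le c^i$. Its role is to
confine the bias to a short list. Following~\cite{BCFR}, let
$\lambda_t = c^{t/R-1}$ for integers $t$. The next lemma is a corrected form
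of \cite[Lemma~2.2]{BCFR}, and its proof uses their idea of stopping at the
first $t$ that passes a threshold.

\begin{lemma}\label{lem:grid}
Suppose that $1 \le a_i \le c^i$ for $0 \le i \le R$, where $c \ge 2$. For
every $k \in [R]$, some $\lambda_t$ with $-R \le t \le R^2$ is a balanced bias
for $k$.
\end{lemma}

\begin{proof}
Consider the odds
\[
  \omega_t ~=~ \frac{\sum_{i \ge k} a_i \lambda_t^i}{\sum_{i<k} a_i \lambda_t^i}.
\]
Increasing $t$ by one multiplies each term by a factor in $[1,c]$, so
$\omega_{t+1} \le c\,\omega_t$. At the two ends of the range we have
$\lambda_{-R} = c^{-2}$ and $\lambda_{R^2} = c^{R-1}$, and hence
\[
  \omega_{-R} ~\le~ \sum_{i \ge 1} c^{-i} ~\le~ 1
  \qquad\text{and}\qquad
  \omega_{R^2} ~\ge~ \frac{c^{(R-1)k}}{\sum_{i<k} c^{Ri}}
  ~\ge~ \frac{c^{R-k}}{2} ~\ge~ \frac1c.
\]
The first $t \ge -R$ with $\omega_t \ge 1/c$ therefore satisfies $t \le R^2$
and $\omega_t \le 1$. At this bias $\pi(\Omega_{<k}) \ge 1/2$ and
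$\pi(\Omega_{\ge k}) \ge 1/(c+1)$.
\end{proof}

For $k<R$, running this proof with $k+1$ in place of $k$ gives a bias that is
balanced for $k$ in the stricter sense of~\cite{BCFR}.

The range stated in~\cite{BCFR} is $1 \le t \le R^2$, but negative $t$ can be
necessary. Take the complete binary tree of depth $R \ge 6$, with $c=2$ and
$k=1$. For $t \ge 0$, the weights $a_i\lambda_t^i = (2\lambda_t)^i$ are
nondecreasing in $i$, so $\pi(\Omega_{\le 1}) \le 2/(R+1) < 1/3$. None of these
biases is balanced. Whenever the original range does contain a balanced bias,
Theorem~\ref{thm:main} applies to it.

As in \cite[Theorem~2.2]{BCFR}, the running time in Theorem~\ref{thm:main} is
for a given bias. If the bias is unknown, we can cycle through the values in
Lemma~\ref{lem:grid} with one draw at each. The first sample of rank $k$ is
still uniform, and the bound on the expected number of draws grows by a factor
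of $O(R^2)$.

\section{Sampling with Other Markov Chains}\label{sec:other}
Laziness was used only in~\eqref{eq:upper}, where it saved a factor of two. We
now drop it and keep the other assumptions on $\m$, along with the notation
from the proof of Lemma~\ref{lem:crossing}. Reversibility saves the same
factor, by a calculation familiar from transition path
theory~\cite{EV,MSV}.

\begin{proposition}\label{prop:reversible}
Lemma~\ref{lem:crossing}, Theorem~\ref{thm:main}, and
Corollary~\ref{cor:median} hold as stated if $\m$ is reversible instead of
lazy.
\end{proposition}

\begin{proof}
It suffices to prove~\eqref{eq:upper}. On $E$ there is a time $0<s<\tau$ such
that $\sigma_s \in \Omega_k$ and the trajectory, read forward and backward from
$s$, first leaves $\Omega_k$ to opposite sides. (If $\sigma_0 \in A$, take the
time just before the first visit to $B$. The other case is symmetric.) Fix $s$
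and condition on $\sigma_s = \rho \in \Omega_k$. By reversibility, the forward
and backward parts are independent runs of $\m$ from $\rho$. If $q$ is the
probability that $\m$ started at $\rho$ first leaves $\Omega_k$ into $B$, then
the two parts leave to opposite sides with probability at most
$2q(1-q) \le 1/2$. So each $s$ contributes at most $m/2$.
\end{proof}

For a chain that is neither lazy nor reversible, the running time is unchanged.
In this case we obtain the exact constant in~\eqref{eq:original} at one
balanced bias, and lose at most a factor of two at the others.

\begin{proposition}\label{prop:general}
Assume neither laziness nor reversibility. Then
$\pi(\Omega_k) \ge 1/((c+1)(4\tau-1))$ at every balanced bias. At the balanced
bias with $\pi(\Omega_{<k}) = 1/(c+1)$, we have
\[
  \pi(\Omega_k) ~\ge~ \frac{1}{2(c+1)(\tau+1)}.
\]
\end{proposition}

\begin{proof}
On $E$, one of $\sigma_1,\dots,\sigma_{\tau-1}$ lies in $\Omega_k$, so
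$\Pr[E] \le (\tau-1)m$. With~\eqref{eq:lower} this gives
$p + m \le (4\tau-1)m$, which is the first claim.

A bias with $\pi(A) = 1/(c+1)$ exists by continuity. At this bias,
\eqref{eq:mix} gives
\[
  \Pr[\sigma_0 \in A,\ \sigma_\tau \notin A]
  ~\ge~ \frac{1}{c+1}\Bigl(\frac23 - \frac1e\Bigr) ~\ge~ \frac{1}{4(c+1)}.
\]
The event $\{\sigma_0 \notin A,\ \sigma_\tau \in A\}$ has the same probability,
because $\sigma_0$ and $\sigma_\tau$ have the same distribution. The two events
are disjoint, and each forces one of $\sigma_0,\dots,\sigma_\tau$ to lie in
$\Omega_k$. Hence $(\tau+1)m \ge 1/(2(c+1))$.
\end{proof}

\end{document}
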